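\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\LK}{\ensuremath{\mathbf{LK}}}
\newcommand{\LKminus}{\ensuremath{\mathbf{LK}^-}}
\newcommand{\LKat}{\ensuremath{\mathbf{LK}^{\mathrm{at}}}}
\newcommand{\LJ}{\ensuremath{\mathbf{LJ}}}
\newcommand{\LJd}{\ensuremath{\mathbf{LJ}^{\delta}}}
\newcommand{\Par}{\operatorname{par}}
\newcommand{\nnf}{\operatorname{nnf}}

\title{On the Expressive Power of Maehara Interpolation}
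\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interpolation algorithm is complete if it can return, up to logical equivalence, every interpolant of every valid implication. Hetzl and Jalali proved that Maehara's algorithm is complete for the classical propositional sequent calculus with atomic cuts. We extend this theorem to first-order logic and determine the length of the required proofs up to a constant factor. If function symbols and equality are treated by Craig's reduction, the algorithm is complete already on cut-free proofs. We also describe exactly which interpolants come from propositional cut-free proofs: apart from degenerate cases, they are the Lyndon interpolants. In seven normal modal logics, cuts on atoms and boxed atoms suffice for completeness. In intuitionistic first-order logic, atomic cuts do not suffice, but one further cut formula does.
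\end{abstract}

\textbf{keywords:} Craig interpolation, Lyndon interpolation, sequent calculus, first-order logic

\section{Introduction}

Craig's theorem~\cite{Craig} provides an interpolant for every valid implication, and usually there are many inequivalent ones. The choice among them matters in applications such as model checking, see, e.g.,~\cite{DSilva}. Interpolants are commonly extracted from proofs, so one would like to know which of them can be reached by varying the proof.

Hetzl and Jalali~\cite{HJ} made this question precise. They call an algorithm \emph{complete} if every interpolant of $A\to B$ is equivalent to its output on some proof of $A\to B$. Their central positive result is the completeness of Maehara's algorithm~\cite{Maehara} in the classical propositional sequent calculus with atomic cuts. They extend it to six modal logics, using cuts on arbitrary boxed formulas. For cut-free proofs they show incompleteness, and they recover a restricted class of interpolants up to subsumption. Their results on first-order logic are negative: algorithms that first compute a weak interpolant and then put quantifiers in front of it are incomplete, even with atomic cuts. They ask whether algorithms that replace function symbols by relation symbols are incomplete too, and they also leave open intuitionistic logic and resolution with weakening.

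The recent survey~\cite{GJK} records the incompleteness of Maehara's method. Other recent work on the method concerns the factorisation of a given proof~\cite{Saurin} and extraction in the presence of cuts~\cite{CL}. We know of no completeness theorem beyond those of~\cite{HJ}, and in particular of none for a logic with quantifiers.

In this paper we prove that Maehara's algorithm is complete for first-order logic. The idea is as follows. If $C$ is an interpolant of $A\to B$, then it is, up to equivalence, the only interpolant of $A\lor C\to B\land C$. We show how to delete the two occurrences of $C$ from a proof of this implication while retaining their effect on the interpolant. The conjunction of interpolants by cuts and the use of cuts to supply literals go back to~\cite{HJ}. The construction there works on a conjunctive normal form of $C$. Ours works on proofs, which is why it applies to quantifiers and to intuitionistic logic.

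After fixing notation in Section~\ref{sec.prelim}, we prove the deletion lemma in Section~\ref{sec.del}. In Section~\ref{sec.cutfree} we use it to obtain first-order interpolants from cut-free proofs, and to characterise the cut-free interpolants of every propositional implication. Section~\ref{sec.at} contains the completeness theorem for first-order logic with atomic cuts, with matching upper and lower bounds on proof length. In Section~\ref{sec.eq} we add function symbols and equality and answer the first-order question of~\cite{HJ}: the relational strategy is complete, even without cuts. Sections~\ref{sec.modal} and~\ref{sec.int} treat modal and intuitionistic logic, and Section~\ref{sec.res} settles the case of resolution with weakening.

\section{Preliminaries}\label{sec.prelim}

\subsection{Formulas}

Formulas are built from atoms $P(t_1,\dots,t_n)$ and $\bot$ by $\land,\lor,\neg,\forall,\exists$. We put $\top:=\neg\bot$ and $A\to B:=\neg A\lor B$. Except in Section~\ref{sec.eq}, there is no equality and there are no function symbols of positive arity. Free and bound variables come from disjoint alphabets. Constants and free variables are called \emph{parameters}, and $\Par(F)$ is the set of parameters of $F$. Propositional logic is the quantifier-free case with nullary predicates.

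A \emph{literal} $\lambda$ is an atom or a negated atom, and $\bar\lambda$ is its complement. We do not count $\bot$ and $\top$ as literals. The negation normal form (NNF) $\nnf(F)$ is obtained by pushing negations inwards, without further simplification. We write $\equiv$ for logical equivalence. For a set $Y$ of parameters, $\forall Y F$ results from $F$ by replacing the members of $Y$ that occur in $F$ by new bound variables and quantifying these universally. We define $\exists YF$ likewise.

\subsection{Sequent calculus}

As in~\cite{HJ}, \LK{} is a G1 system~\cite[Section 3.1]{TS}. Sequents consist of multisets, weakening and contraction are explicit, and the premises of binary rules, including cut, share their context. We write the axioms as $\alpha,\Gamma\seq\Delta,\alpha$ with $\alpha$ an atom, and $\bot,\Gamma\seq\Delta$. These abbreviate an axiom without context followed by weakenings, so the principal formulas are specified. A cut is \emph{atomic} if its cut formula is an atom or $\bot$. We write \LKat{} for \LK{} with atomic cuts only and \LKminus{} for cut-free \LK. Every valid sequent has an \LKminus{} proof.

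For a sequent $S=(\Gamma\seq\Delta)$, let $[S]$ be the conjunction of the formulas in $\Gamma$ and the negations of those in $\Delta$. We write $S+S'$ for componentwise union and $S\subseteq S'$ for componentwise inclusion. For a formula $F$ put $F^+=(F\seq{})$ and $F^-=({}\seq F)$. In sums, the literal $\alpha$ stands for $\alpha^+$ and the literal $\neg\alpha$ for $\alpha^-$.

We write the split sequent $\Gamma_1;\Gamma_2\seq\Delta_1;\Delta_2$ as $S\mid T$, with \emph{left side} $S=(\Gamma_1\seq\Delta_1)$ and \emph{right side} $T=(\Gamma_2\seq\Delta_2)$. In a proof of a split sequent, each inference acts on one side and leaves the other unchanged. Accordingly it is a \emph{left} or a \emph{right} inference; these words never refer to the sequent arrow. Following~\cite{HJ}, we require the predicate of a cut formula to occur in the conclusion on the side on which the cut acts. An axiom is \emph{left} or \emph{right} if its principal formulas are all on that side. Otherwise it is \emph{mixed} and has the form $S+\lambda\mid T+\bar\lambda$, with \emph{left literal} $\lambda$ and \emph{right literal} $\bar\lambda$.

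An \emph{interpolant} of $S\mid T$ is a formula $C$ with $[S]\models C$ and $[T]\models\neg C$ whose predicates and parameters occur in both $S$ and $T$. Proofs and interpolants of $A\to B$ are those of $A^+\mid B^-$.

\begin{definition}\label{def.M}
A parameter \emph{vanishes} at an inference if, on the side on which the inference acts, it occurs in a premise but not in the conclusion. The \emph{Maehara interpolant} $\M(\pi)$ of a left, right, or mixed axiom $\pi$ is $\bot$, $\top$, or its left literal, respectively. If $\pi$ ends with an inference whose premises have interpolants $I_j$ and whose set of vanishing parameters is $Y$, then
\[
\M(\pi)=\forall Y\bigvee_j I_j\quad\text{for a left inference},\qquad
\M(\pi)=\exists Y\bigwedge_j I_j\quad\text{for a right inference}.
\]
Maehara interpolation is \emph{complete} in a calculus if, for every interpolant $C$ of every valid $A\to B$, there is a proof $\pi$ of $A\to B$ in that calculus with $\M(\pi)\equiv C$.
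\end{definition}

On propositional proofs this is the algorithm of~\cite{HJ}, and on cut-free first-order proofs it is the textbook algorithm~\cite[\S6]{Takeuti}. Parameters vanish only at quantifier inferences and cuts. Exchanging the two sides throughout a proof negates its interpolant up to equivalence, so every statement about right sides has a \emph{mirror image} about left sides.

\begin{lemma}[Maehara]\label{lem.sound}
If $\pi$ is an \LKat{} proof of $S\mid T$, then $\M(\pi)$ is an interpolant of $S\mid T$.
\end{lemma}
\begin{proof}
We use induction on $\pi$. Axioms are immediate. Consider a left inference. An eigenvariable does not occur in $T$, hence not in the interpolant of the premise. So for every rule we get $[S]\models\bigvee_j I_j$ and $[T]\models\neg\bigvee_jI_j$. As $Y$ is disjoint from $\Par(S)$, the prefix $\forall Y$ preserves both entailments, and it removes the parameters that are no longer common. Right inferences are symmetric.
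\end{proof}

\section{Deleting formulas from proofs}\label{sec.del}

This section provides the tools for Sections~\ref{sec.cutfree} and~\ref{sec.at}. Throughout, $G\in\{\LKminus,\LKat\}$.

\begin{definition}
A proof \emph{carries} $S\mid T$ if each of its split sequents $S'\mid T'$ satisfies $S\subseteq S'$ and $T\subseteq T'$.
\end{definition}

Let $\pi$ be a $G$ proof of $S_0\mid T_0$, and let $S_0\subseteq S$ and $T_0\subseteq T$. Rename the eigenvariables of $\pi$ so that they do not occur in $S\mid T$, add $S\mid T$ to every sequent, and finish with contractions. The result is a $G$ proof of $S\mid T$ that carries $S\mid T$. We call it the \emph{extension} of $\pi$ to $S\mid T$. Its interpolant may differ from $\M(\pi)$, since fewer parameters may vanish.

\begin{lemma}\label{lem.ext}
The interpolant $I$ of the extension satisfies $[S_0]\models I$ and $[T_0]\models\neg I$.
\end{lemma}
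\begin{proof}
The added formulas influence $I$ only through their parameters. Omit the final contractions, and replace every added formula $F$ by the valid formula $\neg F\lor F$, placed in the antecedent of the same side. The resulting proof still has interpolant $I$. Now apply Lemma~\ref{lem.sound}.
\end{proof}

\begin{definition}
A sequent $T$ \emph{branches} if $\lor$ occurs in $\nnf([T])$. It \emph{offers} a literal $\lambda$ if $\lambda$ results, by substituting parameters for bound variables, from a literal occurrence in $\nnf([T])$ all of whose bound variables are bound by $\forall$.

In \LKminus, a literal is \emph{available} to $T$ if $T$ offers it. In \LKat, a literal is \emph{available} to $T$ if its predicate occurs in $T$.
\end{definition}

In both calculi the available literals are closed under substitutions of parameters for parameters that fix $\Par(T)$ pointwise.

For the next two lemmas, fix a $G$ proof $\rho$ of $S\mid T$ that carries $S\mid T$. If $G=\LKminus$, assume that $T$ branches. Put $R=\M(\rho)$ and write $F\equiv_R F'$ if $F\land R\equiv F'\land R$. The relation $\equiv_R$ is preserved by $\land$, by $\lor$, and by quantifying parameters outside $\Par(R)$. Since $\Par(R)\subseteq\Par(S)\cap\Par(T)$, no parameter of $R$ vanishes in a proof that carries $S\mid T$.

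\begin{lemma}\label{lem.rules}
Let $S\subseteq S'$ and $T\subseteq T'$.
\begin{description}
\item[(Join)] Two $G$ proofs of $S'\mid T'$ with interpolants $I_1,I_2$ can be continued to a $G$ proof of $S'\mid T'$ with interpolant $I_1\land I_2$.
\item[(Drop)] Let $\lambda$ be available to $T$ and let $Y=\Par(\lambda)\setminus\Par(T')$. A $G$ proof of $S'\mid T'+\lambda$ with interpolant $I$ can be continued to a $G$ proof of $S'\mid T'$ with interpolant $\equiv_R\exists YI$.
\end{description}
All new sequents contain $S\mid T$, and all new axioms lie in copies of $\rho$. In \LKat, each operation adds one cut, at most one copy of $\rho$, and weakenings.
\end{lemma}
\begin{proof}
Let $G=\LKat$. For (Join), weaken the right sides by $\bot^-$ and $\bot^+$, respectively, and cut. For (Drop), weaken $\rho$ to $S'\mid T'+\bar\lambda$ and cut on the atom of $\lambda$. Up to the order of the conjuncts, the interpolant is $\exists Y(I\land R)\equiv_R\exists YI$.

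Let $G=\LKminus$. A path in the syntax tree of a formula of $T$, starting at the root, determines one-formula sequents $U_0\subseteq T$ and $U_1,\dots,U_k$ such that $S'\mid T'+U_{j+1}$ is a premise of a logical right inference with conclusion $S'\mid T'+U_j$. Here a parameter has to be chosen at each quantifier. The occurrences of $\lor$ in $\nnf([T])$ correspond to binary inferences, those of $\exists$ to inferences with an eigenvariable, and those of $\forall$ to inferences with an arbitrary parameter. From $S'\mid T'+U_0$ we reach $S'\mid T'$ by a contraction.

For (Join), take the path to an outermost $\lor$ and choose distinct fresh variables at all quantifiers. Weaken the given proofs by the two auxiliary formulas of the binary inference, apply that inference, and descend along the path by unary inferences. Only fresh variables vanish, and these do not occur in $I_1\land I_2$.

For (Drop), take the path to the literal occurrence that offers $\lambda$. At the quantifiers binding its variables choose the parameters that produce $\lambda$, and at all others choose distinct fresh variables. Then $U_k=\lambda$ and all eigenvariable conditions hold. Descend along the path, proving the other premise of each binary inference by weakening $\rho$. Every member of $Y$ vanishes on the way, and all other vanishing parameters are fresh. So the interpolant arises from $I$ by conjunctions with $R$ and existential quantification of the members of $Y$. It is therefore $\equiv_R\exists YI$.
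\end{proof}

\begin{lemma}[Deletion]\label{lem.del}
Let $\pi$ be a $G$ proof of $S\mid T+U$ that carries $S\mid T$, where $\Par(U)\subseteq\Par(T)$. Suppose that the right literal of every mixed axiom of $\pi$ is available to $T$. Then there is a $G$ proof $\sigma$ of $S\mid T$ that carries $S\mid T$ and satisfies
\[
\M(\sigma)\equiv\M(\pi)\land\M(\rho).
\]
Every mixed axiom of $\sigma$ has the same literals as a mixed axiom of $\pi$ or of $\rho$.
\end{lemma}
\begin{proof}
We discard the right sides of $\pi$ and keep only $T$ and a record of their parameters. Suppose first that some literal available to $T$ contains a parameter outside $\Par(T)$. By substitution we obtain, for every parameter $a$, an available literal $m(a)$ with
\[
a\in\Par(m(a))\subseteq\Par(T)\cup\{a\}.
\]
We call $m(a)$ the \emph{marker} of $a$. If there is no such literal, let every $m(a)$ be the empty sequent. In that case all interpolants in $\pi$ have their parameters in $\Par(T)$, so no right inference of $\pi$ introduces a quantifier.

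For a right side $T'$ in $\pi$, put $X(T')=\Par(T')\setminus\Par(T)$. For a finite set $X$ of parameters, put $T_X=T+\sum_{a\in X}m(a)$. By induction, we translate each subproof $\pi'$ of $\pi$, with end-sequent $S'\mid T'$, into a proof of $S'\mid T_{X}$, where $X=X(T')$, whose interpolant is $\equiv_R\M(\pi')$.

\emph{Axioms.} A left axiom remains a left axiom. For a right axiom we weaken $\rho$ and use $R\equiv_R\top$. For a mixed axiom with right literal $\lambda$, the sequent $S'\mid T_X+\lambda$ is a mixed axiom with the same interpolant. We apply (Drop) to $\lambda$. Here $Y=\emptyset$, because $\Par(\lambda)\subseteq\Par(T_X)$.

\emph{Left inferences.} The premises have the right side $T'$, so we can apply the same inference to their translations. An eigenvariable condition is preserved since $\Par(T_X)\subseteq\Par(T')$. The condition on cuts and the set of vanishing parameters depend only on the left sides, which are unchanged. Thus the same operation is applied to the interpolants, and it preserves $\equiv_R$.

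\emph{Right inferences.} Let the premises be $S'\mid T'_j$ with interpolants $I_j$, and put $W=X\cup\bigcup_jX(T'_j)$. The set of vanishing parameters is $Y=W\setminus X$. Weaken the translated premises to $S'\mid T_W$, and apply (Join) if there are two. The interpolant is now $\equiv_R\bigwedge_jI_j$. If the markers are empty, we are done. Otherwise apply (Drop) to $m(a)$ for each $a\in Y$ in turn. Each application quantifies $a$ existentially and no other parameter. We reach $S'\mid T_X$ with interpolant $\equiv_R\exists Y\bigwedge_jI_j=\M(\pi')$.

At the root $X=\emptyset$, so we have a proof of $S\mid T$ with interpolant $\equiv_R\M(\pi)$. Joining it with $\rho$ gives $\sigma$. The claims about the sequents and axioms of $\sigma$ follow from Lemma~\ref{lem.rules}.
\end{proof}

The mirror image of Lemma~\ref{lem.del} deletes formulas on the left and yields $\M(\pi)\lor\M(\rho)$.

\section{Cut-free sequent calculus}\label{sec.cutfree}

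An \emph{instance} of a formula $C$ in NNF is a literal obtained from a literal occurrence in $C$ by substituting parameters for its bound variables.

\begin{theorem}\label{thm.cutfree}
Let $C$ be an interpolant of $S\mid T$ in NNF. Suppose that $S$ and $T$ branch and that, for every instance $\lambda$ of $C$, $S$ offers $\lambda$ and $T$ offers $\bar\lambda$. Then there is an \LKminus{} proof $\pi$ of $S\mid T$ with $\M(\pi)\equiv C$.
\end{theorem}
\begin{proof}
The split sequents in the second column below are valid. We take cut-free proofs of them and extend these as shown. The last column follows from Lemma~\ref{lem.ext}.
\[
\begin{array}{c@{\qquad}l@{\qquad}l@{\qquad}l}
 &\text{proof of}&\text{extended to}&\text{interpolant}\\[2pt]
\pi_0&S\mid T&S\mid T&I\\
\pi_1&S\mid C^-&S\mid T+C^-&J,\text{ where }J\models C\\
\pi_2&C^+\mid T&S+C^+\mid T&K,\text{ where }C\models K\\
\pi_3&C^+\mid C^-&S+C^+\mid T+C^-&\equiv C
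\end{array}
\]
By the subformula property, the left literal of every mixed axiom of $\pi_1$, $\pi_2$ and $\pi_3$ is an instance of $C$. Moreover $\Par(C)\subseteq\Par(S)\cap\Par(T)$. We can therefore apply Lemma~\ref{lem.del} three times.
\begin{enumerate}
\item Delete $C^-$ from $\pi_1$, with $\rho=\pi_0$. This gives a proof $\sigma_1$ of $S\mid T$ with interpolant $\equiv J\land I$.
\item Delete $C^-$ from $\pi_3$, with $\rho=\pi_2$ and with $S+C^+$ in the role of $S$. This gives a proof $\sigma_2$ of $S+C^+\mid T$ with interpolant $\equiv C\land K$. The left literals of its mixed axioms are again instances of $C$.
\item Both $\sigma_1$ and $\sigma_2$ carry $S\mid T$. Delete $C^+$ from $\sigma_2$ by the mirror image of the lemma, with $\rho=\sigma_1$.
\end{enumerate}
The result is a cut-free proof of $S\mid T$ with interpolant $\equiv(C\land K)\lor(J\land I)\equiv C$.
\end{proof}

In propositional logic we can now describe the cut-free interpolants of every implication. An interpolant $C$ of a propositional implication $A\to B$ is a \emph{Lyndon interpolant}~\cite{Lyndon} if every literal of $\nnf(C)$ is a literal of both $\nnf(A)$ and $\nnf(B)$.

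\begin{theorem}\label{thm.prop}
Let $A\to B$ be a valid propositional formula. Up to logical equivalence, the formulas $\M(\pi)$ for \LKminus{} proofs $\pi$ of $A\to B$ are exactly the Lyndon interpolants $C$ in NNF such that
\begin{enumerate}
\item $\lor$ occurs in $C$ only if it occurs in $\nnf(A)$, and
\item $\land$ occurs in $C$ only if it occurs in $\nnf(B)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $S=A^+$ and $T=B^-$. Then $S$ branches iff $\nnf(A)$ contains $\lor$, and $T$ branches iff $\nnf(B)$ contains $\land$. The literals of $\M(\pi)$ come from mixed axioms, its disjunctions from binary left inferences, and its conjunctions from binary right inferences. So $\M(\pi)$ has the stated form by the subformula property.

Conversely, let $C$ have this form. If both sides branch, Theorem~\ref{thm.cutfree} applies. If $C\equiv\bot$, then $S$ is a valid sequent, and a cut-free proof of $S$ with $T$ added as context has interpolant $\equiv\bot$. The case $C\equiv\top$ is symmetric.

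By symmetry we may now assume that $S$ does not branch and that $C=\lambda_1\land\dots\land\lambda_n$, where $n\geq1$, $S$ offers each $\lambda_i$, and $T$ offers each $\bar\lambda_i$. Put $D=\lambda_1+\dots+\lambda_n$. As $S$ does not branch, $S\mid T$ follows from $S+D\mid T$ by unary inferences, which preserve the interpolant. So it suffices to obtain $C$ from a proof of $S+D\mid T$.

If $T$ does not branch, then $n=1$, and $S+D\mid T$ follows from the mixed axiom $S+\lambda_1\mid T+\bar\lambda_1$ by unary inferences. If $T$ branches, extend cut-free proofs of $D\mid T$ and $D\mid C^-$ to proofs $\rho$ of $S+D\mid T$ and $\pi$ of $S+D\mid T+C^-$. By Lemma~\ref{lem.ext}, $C\models\M(\rho)$ and $\M(\pi)\equiv C$. Deleting $C^-$ by Lemma~\ref{lem.del} gives the required proof.
\end{proof}

\begin{corollary}
Let $A\to B$ be a valid propositional formula. If $\nnf(A)$ contains $\lor$ and $\nnf(B)$ contains $\land$, then its cut-free proofs yield exactly its Lyndon interpolants, up to equivalence. In every case, the cut-free proofs of $A\lor A\to B\land B$ yield exactly the Lyndon interpolants of $A\to B$, up to equivalence.
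\end{corollary}

\begin{example}
The counterexample to cut-free completeness in~\cite{HJ} is $p\land q\to p\lor q$, where only $p$ and $q$ are obtained. Here neither side branches. Once both formulas are doubled, $p\land q$ and $p\lor q$ are obtained as well.
\end{example}

\begin{remark}
The positive result of~\cite[Section 5]{HJ} concerns \emph{pruned} interpolants. These are sets $\mathcal C$ of prime implicates of $A$ in which no atom has both polarities, and the result is that $\mathcal C$ subsumes the clause form of some cut-free interpolant. Read up to logical equivalence, this is a special case of Theorem~\ref{thm.prop}. Indeed, every non-tautological clause in the clause form of $B$ follows from $\mathcal C$ and hence, by the polarity condition, contains a clause of $\mathcal C$. Choose one for each. The chosen clauses form a Lyndon interpolant. They have at most one literal each if $A^+$ does not branch, and there is at most one of them if $B^-$ does not branch.
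\end{remark}

In first-order logic, the hypothesis on offered literals cannot be replaced by a condition on polarities.

\begin{example}\label{ex.diag}
Let $A=\forall x(P(x,x)\lor P(x,x))$ and $B=\exists x(P(x,x)\land P(x,x))$. All atoms in a cut-free interpolant of $A\to B$ have the form $P(t,t)$. The positive interpolant $\exists xP(x,x)\land\forall x\exists yP(x,y)$ is not equivalent to such a formula, since it distinguishes the relations $\{(0,0)\}$ and $\{(0,0),(1,0)\}$ on $\{0,1\}$.
\end{example}

\begin{question}\label{q.fo}
Is there a description like Theorem~\ref{thm.prop} for arbitrary first-order implications?
\end{question}

\section{First-order logic with atomic cuts}\label{sec.at}

With atomic cuts no hypothesis is needed, and we can control the length of the proof. Let $\|\pi\|$ be the number of \emph{steps} of $\pi$, that is, of axioms, logical inferences and cuts. Let $\ell(S\mid T)$ be the least number of steps of an \LKat{} proof of $S\mid T$, and let $|C|$ be the number of occurrences of atoms and logical symbols in $C$. For an interpolant $C$ of $S\mid T$ put
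\[
\kappa(C)=|C|+\ell(S\mid C^-)+\ell(C^+\mid T)+\ell(S\mid T).
\]
This is the cost of writing $C$ down, verifying that it is an interpolant, and proving the end-sequent in any way at all.

\begin{theorem}\label{thm.at}
Maehara interpolation in first-order \LKat{} is complete. More precisely:
\begin{enumerate}
\item For every interpolant $C$ of $S\mid T$ there is an \LKat{} proof $\pi$ of $S\mid T$ with $\M(\pi)\equiv C$ and $\|\pi\|=O(\kappa(C))$.
\item Every \LKat{} proof $\pi$ of $S\mid T$ satisfies $\kappa(\M(\pi))=O(\|\pi\|)$.
\end{enumerate}
The constants depend only on the maximal arity of the predicates in $S\mid T$.
\end{theorem}
\begin{proof}
Let $r\geq1$ bound the arities. At most $r$ parameters vanish at any step, and none at a weakening or contraction.

(1) Put $S_\bot=S+\bot^+$ and $T_\bot=T+\bot^+$. Take a shortest proof of $S\mid T$, with interpolant $I$. Take shortest proofs of $S\mid C^-$ and $C^+\mid T$, and the usual proof of $C^+\mid C^-$ with $O(|C|)$ steps. Extend these three to
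\[
S\mid T_\bot+C^-,\qquad S_\bot+C^+\mid T,\qquad S_\bot+C^+\mid T_\bot+C^-.
\]
This adds no steps. By Lemma~\ref{lem.ext}, the interpolants are some $J\models C$, some $K$ with $C\models K$, and a formula equivalent to $C$.

The predicates of the mixed axioms of these three proofs occur in $C$, so their literals are available to both $S$ and $T$. We delete $C^-$ and $C^+$ by Lemma~\ref{lem.del} and its mirror image, one after the other in the third proof. Each time, we take for $\rho$ the axiom whose principal formula is the added $\bot$ on the side of the deletion. Its interpolant is $\top$ on the right and $\bot$ on the left, so deletion preserves the interpolant. We now have proofs of four split sequents, with the following interpolants up to equivalence:
\begin{equation}\label{eq.four}
S\mid T:\ I,\qquad S\mid T_\bot:\ J,\qquad S_\bot\mid T:\ K,\qquad S_\bot\mid T_\bot:\ C.
\end{equation}
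Combine the first two by a weakening and a right cut on $\bot$, and likewise the last two. Combine the results by a weakening and a left cut on $\bot$. This proves $S\mid T$ with interpolant
\[
\equiv(I\land J)\lor(K\land C)\equiv C.
\]
Since $\rho$ is an axiom, the proof of Lemma~\ref{lem.del} replaces each step by $O(r)$ steps, and it uses no steps for weakenings and contractions. It is applied at most twice to each proof, which gives the bound.

(2) Each step adds $O(r)$ to the size of the interpolant, and $\ell(S\mid T)\leq\|\pi\|$. For every sequent $S'\mid T'$ of $\pi$, with interpolant $F$, we construct a proof of $S'\mid F^-$. An axiom requires at most two steps. For a right inference, introduce the conjunction, if any, and then the existential quantifiers of $F$ in the succedent. For a left inference, introduce the disjunction, if any, in the succedents of the premises, repeat the inference, and then introduce the universal quantifiers of $F$. The eigenvariable conditions hold as in Lemma~\ref{lem.sound}; a vanishing constant is first renamed to a fresh variable throughout the proof constructed so far. The only cuts used are the left cuts of $\pi$. Hence $\ell(S\mid\M(\pi)^-)=O(r\|\pi\|)$. The bound on $\ell(\M(\pi)^+\mid T)$ is symmetric.
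\end{proof}

\begin{corollary}
For bounded arity, the least number of steps of an \LKat{} proof of $S\mid T$ that yields a given interpolant $C$ up to equivalence is $\Theta(\min\kappa(C'))$, where $C'$ ranges over the interpolants equivalent to $C$.
\end{corollary}

The bound is new in propositional logic as well. The construction of~\cite[Section 6]{HJ} has a subproof for each clause of a conjunctive normal form of $C$, and there may be exponentially many.

\begin{remark}
Theorem~\ref{thm.at} is consistent with the incompleteness theorem of~\cite[Section 8]{HJ}. The algorithm considered there adds all quantifiers at the end, whereas Maehara's algorithm quantifies a parameter where it vanishes.

It is also essential that an atomic cut may contain parameters that are absent from its conclusion or from its side of it. If no parameter could vanish at a cut, all proofs of $P(c)\land q\to P(c)\lor q$ would have quantifier-free interpolants, and $P(c)\land(q\lor\forall xP(x))$ would be missed.
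\end{remark}

\section{Function symbols and equality}\label{sec.eq}

We now allow equality and arbitrary function symbols, counting constants as nullary function symbols. An interpolant may use equality together with the common predicates, function symbols and free variables. We consider the algorithm that passes to a relational language, interpolates there, and translates back~\cite{Craig}. This is the ``second strategy'' of~\cite[Section 8]{HJ}.

For a finite signature $\Sigma$, let $\Sigma^{\mathrm r}$ consist of the predicates of $\Sigma$, a binary predicate $E$, and an $(n+1)$-ary predicate $Q_f$ for each $n$-ary function symbol $f\in\Sigma$. Let $\mathrm{Ax}(\Sigma)$ consist of $\forall xE(x,x)$, the congruence axioms
\begin{equation}\label{eq.cong}
\forall\vec x\,\forall\vec y\,\bigl(E(x_1,y_1)\land\dots\land E(x_n,y_n)\land P(\vec x)\to P(\vec y)\bigr)
\end{equation}
for all $P\in\Sigma^{\mathrm r}$, and, for all $f\in\Sigma$,
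\[
\forall\vec x\,\exists y\,Q_f(\vec x,y),\qquad
\forall\vec x\,\forall y\,\forall z\,\bigl(Q_f(\vec x,y)\land Q_f(\vec x,z)\to E(y,z)\bigr).
\]
To obtain $F^{\mathrm r}$ from $F$, unnest the atoms in the usual way, so that only atoms $P(\vec x)$, $x=y$ and $f(\vec x)=y$ remain, and replace the last two kinds by $E(x,y)$ and $Q_f(\vec x,y)$. Let $H^{\mathrm b}$ result from a relational formula $H$ by the reverse replacement. Then $(F^{\mathrm r})^{\mathrm b}\equiv F$, and $H\mapsto H^{\mathrm b}$ preserves equivalence. If a $\Sigma$-formula $F$ is valid, then $\mathrm{Ax}(\Sigma)\models F^{\mathrm r}$, as one sees by factoring a model of $\mathrm{Ax}(\Sigma)$ by $E$.

Let $\Sigma_A$ and $\Sigma_B$ be the signatures of $A$ and $B$. The algorithm takes a proof $\pi$ of
\begin{equation}\label{eq.rel}
\bigl(\mathrm{Ax}(\Sigma_A),A^{\mathrm r}\seq{}\bigr)\ \big|\ \bigl(\mathrm{Ax}(\Sigma_B)\seq B^{\mathrm r}\bigr)
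\end{equation}
and returns $\M(\pi)^{\mathrm b}$.

\begin{theorem}\label{thm.eq}
This algorithm is complete on cut-free proofs. That is, for every interpolant $C$ of $A\to B$ in first-order logic with equality there is an \LKminus{} proof $\pi$ of~\eqref{eq.rel} with $\M(\pi)^{\mathrm b}\equiv C$.
\end{theorem}
\begin{proof}
Since $A\to C$ is a valid $\Sigma_A$-formula and $C\to B$ is a valid $\Sigma_B$-formula, $\nnf(C^{\mathrm r})$ is an interpolant of~\eqref{eq.rel}. The NNF of~\eqref{eq.cong} contains a disjunction, and it contains $\neg P(\vec x)$ and $P(\vec y)$ with distinct universally bound variables. So both sides branch, and both offer every literal whose predicate is in $\Sigma_A^{\mathrm r}\cap\Sigma_B^{\mathrm r}$. Theorem~\ref{thm.cutfree} gives a cut-free $\pi$ with $\M(\pi)\equiv C^{\mathrm r}$. Hence $\M(\pi)^{\mathrm b}\equiv C$.
\end{proof}

\begin{remark}
The congruence axioms play the role of atomic cuts here. The simulation of cuts by axioms is a familiar phenomenon, see~\cite{BBK} for higher-order logic. For nullary $P$, axiom~\eqref{eq.cong} reads $P\to P$. If these trivial axioms are omitted, the proof still covers all $C$ without nullary predicates. With atomic cuts, Theorem~\ref{thm.at} gives completeness however equality is axiomatised. The output may contain equality even when $C$ does not.
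\end{remark}

\begin{example}
The first-order counterexample of~\cite{HJ} consists of $A=\forall x(P(0)\land(P(x)\to P(s(x))))$, $B=P(s(s(0)))$, and the interpolant $A$. By Theorem~\ref{thm.eq}, the relational strategy obtains it from a cut-free proof.
\end{example}

\section{Normal modal logics}\label{sec.modal}

We add $\Box$ to the propositional language and consider the rules
\[
\frac{\Gamma\seq F}{\Box\Gamma\seq\Box F}\,(K)\quad
\frac{\Gamma\seq{}}{\Box\Gamma\seq{}}\,(D)\quad
\frac{\Gamma,\Box\Gamma\seq F}{\Box\Gamma\seq\Box F}\,(4)\quad
\frac{\Gamma,\Box\Gamma,\Box F\seq F}{\Box\Gamma\seq\Box F}\,(GL)\quad
\frac{F,\Gamma\seq\Delta}{\Box F,\Gamma\seq\Delta}\,(T).
\]
The calculi $\mathbf K$, $\mathbf{KD}$, $\mathbf{KT}$, $\mathbf{K4}$, $\mathbf{KD4}$, $\mathbf{S4}$ and $\mathbf{GL}$ extend \LK{} by $(K)$, $(K)+(D)$, $(K)+(T)$, $(4)$, $(4)+(D)$, $(4)+(T)$ and $(GL)$, respectively. The rule $(T)$ preserves the interpolant. We call the other four rules \emph{transitional}. In them, each formula of the premise lies on the same side as the corresponding formula of the conclusion. They turn an interpolant $I$ into $\neg\Box\neg I$ if the conclusion has its succedent formula on the left side, and into $\Box I$ otherwise.

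For the first six calculi, completeness is shown in~\cite[Section 7]{HJ} with cuts on atoms and on all boxed formulas. We need far fewer cuts. For each of the seven calculi $G$, let $G^{\mathrm{at}}$ allow only cuts on $p$, $\bot$, $\Box p$ and $\Box\bot$, where the atom $p$ occurs in the conclusion on the side of the cut. Validity and equivalence now refer to the logic of $G$.

Every valid split sequent has a $G^{\mathrm{at}}$ proof, by the completeness of the standard cut-free calculi~\cite{Gore,GJK}. For $\mathbf{KD4}$ the standard calculus infers $\Box\Gamma\seq{}$ from $\Gamma,\Box\Gamma\seq{}$, which is derivable using $(4)$, $(D)$ and a cut on $\Box\bot$.

A context cannot be carried through a transitional rule, so we use a variant of Lemma~\ref{lem.del}.

\begin{lemma}\label{lem.modal}
Let $\Theta$ consist of $\bot$ and finitely many atoms, including all atoms of $T$, and put $N=(\Theta\seq{})$. Every $G^{\mathrm{at}}$ proof of $S\mid T$ can be transformed into a $G^{\mathrm{at}}$ proof of $S\mid N$ with an equivalent interpolant. The same holds with the sides exchanged.
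\end{lemma}
\begin{proof}
All atoms on right sides of the proof belong to $\Theta$. If a right side contains $N$, then any additional member of $\Theta$ or $\Box\Theta$, in the antecedent or succedent, can be removed by a cut whose other premise is a right axiom for $\bot$. This only adds a conjunct $\top$.

We use induction on the proof. Left axioms and non-transitional left inferences are copied. A right axiom becomes a right axiom for $\bot$. A mixed axiom with right literal $\lambda$ becomes $S'\mid N+\lambda$, from which we remove $\lambda$. A unary non-transitional right inference is omitted. A binary right inference becomes two weakenings and a right cut on $\bot$.

For a transitional inference, we apply the same rule with the same left side. The right side of the new conclusion is $\Box\Theta\seq\Box\bot$ if the old conclusion had its succedent formula on the right side, and $\Box\Theta\seq{}$ otherwise. For each of the four rules, the right side of the required premise contains $N$. So that premise follows from the induction hypothesis by weakening. The interpolant receives the same modal prefix as before. Finally we weaken by $N$ and remove the boxed formulas from the right side.

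The argument for left sides is the same, with disjuncts $\bot$ in place of conjuncts $\top$.
\end{proof}

\begin{theorem}\label{thm.modal}
For each of the seven calculi $G$, Maehara interpolation is complete in $G^{\mathrm{at}}$. It is incomplete in $G$ with atomic cuts only.
\end{theorem}
\begin{proof}
Let $C$ be an interpolant of $S\mid T$, and let $\Theta$ consist of $\bot$ and the atoms of $C$. Apply Lemma~\ref{lem.modal} to proofs of $S\mid C^-$ and $C^+\mid T$, and twice to a proof of $C^+\mid C^-$. We obtain proofs of $S\mid N$, $N\mid T$ and $N\mid N$. Their interpolants are some $J$ that implies $C$, some $K$ implied by $C$, and a formula equivalent to $C$. Weaken each side $N$ by $S$ or $T$, as appropriate, and remove the atoms of $\Theta$ by cuts as above. Together with any proof of $S\mid T$, this gives the four proofs in~\eqref{eq.four}. Three cuts on $\bot$ combine them as before.

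With atomic cuts only, no $\Box$ occurs in a proof of $p\land q\to p\lor q$ or in its interpolant. But $p\land(q\lor\Box p)$ is an interpolant, and it is not equivalent to a $\Box$-free formula in $p,q$. Indeed, in each of the seven logics it takes both truth values at worlds satisfying $p\land\neg q$.
\end{proof}

\section{Intuitionistic logic}\label{sec.int}

In this section the logical symbols are $\bot,\land,\lor,\to,\forall,\exists$, we put $\top:=\bot\to\bot$, and entailment and equivalence are intuitionistic. Let \LJ{} be the first-order G1 calculus with exactly one succedent formula, shared contexts, and axioms $\Gamma,\alpha\seq\alpha$ and $\Gamma,\bot\seq D$.

We recall the interpolation algorithm, see~\cite{Schuette} and~\cite[Section 4.4]{TS}, and treat cuts as in Definition~\ref{def.M}. Every formula occurrence has one of two colours. Every inference has a colour, shared by its main and auxiliary formulas. The predicates of a cut formula must occur with its colour in the conclusion. We write $\Gamma;\Delta\seq D$ when $\Delta$ and $D$ have one colour and $\Gamma$ has the other. An interpolant is a formula $I$ in the common predicates and parameters with $\Gamma\vdash I$ and $I,\Delta\vdash D$. A proof of $A\to B$ is a proof of $A;{}\seq B$.

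An axiom has interpolant $\top$ if its principal antecedent formula is in $\Delta$. If that formula, $\alpha$ or $\bot$, is in $\Gamma$, then it is itself the interpolant. Call an inference \emph{inner} if it has the colour of the succedent of its conclusion, and \emph{outer} otherwise. Let $Y$ be the set of parameters that occur with the colour of the inference in a premise but not in the conclusion. The interpolant of the conclusion is
\[
\begin{array}{ll@{\qquad}ll}
\exists Y\bigwedge_jI_j&\text{for an inner inference,}&
\forall YI_1&\text{for a unary outer inference,}\\[2pt]
I_1\lor I_2&\text{for an outer }(L\lor),&
\forall Y(I_1\to I_2)&\text{for an outer }(L{\to})\text{ or cut.}
\end{array}
\]
In the last case $I_1$ belongs to the premise whose succedent is an auxiliary formula. For example, an outer cut infers $\Gamma;\Delta\seq D$ from $\Delta;\Gamma\seq F$ and $\Gamma,F;\Delta\seq D$. Soundness follows by induction as in Lemma~\ref{lem.sound}.

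\begin{proposition}
Maehara interpolation in \LJ{} with atomic cuts is incomplete, already in propositional logic and even if cuts on $\top$ are allowed.
\end{proposition}
\begin{proof}
In such a proof of $p\land q;{}\seq p\lor q$, no antecedent contains a disjunction. So $(L\lor)$ is not used and the interpolant is free of $\lor$. By Harrop's disjunction property~\cite[Section 4.2]{TS}, a $\lor$-free propositional formula that implies $p\lor q$ implies $p$ or implies $q$. Hence the interpolant $p\lor q$ is missed.
\end{proof}

The lack of disjunctions is the only obstacle. Put $\delta=\top\lor\bot$, and let \LJd{} be \LJ{} with atomic cuts and cuts on $\delta$.

Let $\pi$ be an \LJd{} proof and $c$ a colour. Let $L$ be the set of predicates of colour $c$ in the end-sequent; it contains all predicates of colour $c$ in $\pi$. Take a variable $z$ that does not occur in $\pi$, and put
\[
N(X)=\{\bot\}\cup\{P(a,\dots,a)\mid P\in L,\ a\in X\cup\{z\}\}.
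\]
Consider a sequent of $\pi$ whose formulas of colour $c$ have the set of parameters $X$. Its \emph{$c$-translation} is obtained by replacing the antecedent formulas of colour $c$ by $N(X)$, and the succedent by $\bot$ if it has colour $c$. The new formulas have colour $c$. Note that $X\subseteq\Par(N(X))\subseteq X\cup\{z\}$.

\begin{lemma}\label{lem.int}
The $c$-translation of the end-sequent of $\pi$ has an \LJd{} proof whose interpolant is equivalent to $\M(\pi)$.
\end{lemma}
\begin{proof}
Suppose that an antecedent contains $\bot$ in colour $c$. Then a further antecedent formula of colour $c$ that is a permitted cut formula can be \emph{dropped}: we cut it against an axiom for $\bot$ with interpolant $\top$. Up to equivalence, this turns an interpolant $I$ into $\exists YI$ if the succedent has colour $c$ and into $\forall YI$ otherwise, where $Y$ is the set of vanishing parameters.

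We prove the claim for every sequent of $\pi$ by induction. Let $d$ be the other colour. Let $X$ and $X_j$ be the sets of parameters of colour $c$ in the sequent and in its premises.

\emph{Axioms.} An axiom for $\bot$, or one whose principal atoms have the same colour, translates to an axiom with the same interpolant. There remain the axioms with interpolant $\alpha$. If the antecedent occurrence of $\alpha$ has colour $c$, keep it beside $N(X)$ and then drop it. If the succedent occurrence has colour $c$, keep it as the succedent and cut it against an axiom for $\bot$ in colour $c$ with succedent $\bot$. No parameter vanishes, and the interpolants are $\top\to\alpha$ and $\alpha\land\top$.

\emph{Inferences of colour $d$.} Here $X_j\subseteq X$. Weaken the translated premises from $N(X_j)$ to $N(X)$ and repeat the inference. Its side conditions, its vanishing parameters, and whether it is inner or outer are all preserved.

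\emph{Inferences of colour $c$.} Put $W=X\cup\bigcup_jX_j$ and weaken the translated premises to $N(W)$. We first derive the translated conclusion with $N(W)$ in place of $N(X)$.
\begin{itemize}
\item For a unary inference, this is the sequent we already have.
\item For an outer $(L\lor)$, weaken the premises by $\top$ and $\bot$, apply $(L\lor)$ with main formula $\delta$ of colour $c$, and drop $\delta$. The interpolant is equivalent to $I_1\lor I_2$.
\item For every other binary inference, the first translated premise has the succedent $\bot$ in colour $c$. Weaken the second by $\bot$ and cut. The interpolant is equivalent to $I_1\land I_2$ in the inner case and to $I_1\to I_2$ in the outer case.
\end{itemize}
Now drop the atoms in $N(W)\setminus N(X)$. These cuts are permitted because $N(X)$ contains every predicate of $L$. Exactly the parameters in $W\setminus X$ vanish, and they receive the same quantifier as in $\pi$.
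\end{proof}

\begin{theorem}\label{thm.int}
Maehara interpolation in first-order \LJd{} is complete.
\end{theorem}
\begin{proof}
Let $C$ be an interpolant of $A\to B$. Apply Lemma~\ref{lem.int} to cut-free proofs of $A;{}\seq C$ and $C;{}\seq B$, for the colour of $C$. Apply it twice, once for each colour, to a cut-free proof of $C;{}\seq C$. We obtain proofs of
\[
A;N\seq\bot,\qquad N';{}\seq B,\qquad N';N\seq\bot,
\]
where $N$ and $N'$ are the sets $N(\Par(C))$ formed with the predicates of $C$ and two distinct fresh variables. The interpolants are some $J\vdash C$, some $K$ with $C\vdash K$, and a formula equivalent to $C$.

Replace each succedent $\bot$ by $B$, using an inner cut on $\bot$ against an axiom. Weaken $N'$ by $A$. Then drop the atoms of $N$ and $N'$. The predicates and parameters of $C$ occur in both $A$ and $B$. So these cuts are permitted and only the two fresh variables vanish, neither of which occurs in the interpolants. Together with a cut-free proof of $A;{}\seq B$, with interpolant $I$, we have proofs of
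\[
A;{}\seq B,\qquad A;\bot\seq B,\qquad A,\bot;{}\seq B,\qquad A,\bot;\bot\seq B
\]
with interpolants equivalent to $I$, $J$, $K$ and $C$.

Every sequent with succedent $\delta$ has a proof with interpolant $\top$, by $(R{\to})$ and $(R\lor)$ from an axiom for $\bot$. Weaken the first of the four proofs by $\top$, combine it with the second by an inner $(L\lor)$ with main formula $\delta$, and cut $\delta$. Do the same with the third and fourth. This gives $A;{}\seq B$ and $A,\bot;{}\seq B$ with interpolants equivalent to $I\land J$ and $K\land C$. The same construction in the colour of $A$ uses an outer $(L\lor)$ and an outer cut. It proves $A;{}\seq B$ with an interpolant equivalent to
\[
\top\to\bigl((I\land J)\lor(K\land C)\bigr)\equiv C.\qedhere
\]
\end{proof}

\section{A remark on resolution with weakening}\label{sec.res}

One more question of~\cite{HJ} has a short direct answer. Let $\mathcal A(\vec p,\vec q)$ and $\mathcal B(\vec p,\vec r)$ be jointly unsatisfiable clause sets with common atoms $\vec p$. The standard algorithm~\cite{Krajicek,Pudlak} labels the clauses of $\mathcal A$ with $\bot$ and those of $\mathcal B$ with $\top$. It takes the disjunction of the labels when resolving on $\vec q$, and their conjunction when resolving on $\vec r$. When resolving on a common atom $p$ it returns $(p\lor I_1)\land(\neg p\lor I_2)$, where $I_1$ labels the premise containing $p$. Weakening preserves the label.

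\begin{proposition}
If $\mathcal A\models C(\vec p)$ and $\mathcal B\models\neg C(\vec p)$, then some refutation of $\mathcal A\cup\mathcal B$ in resolution with weakening yields a formula equivalent to $C$.
\end{proposition}
\begin{proof}
For an assignment $\tau$ to $\vec p$, let $D_\tau$ be the clause of all literals over $\vec p$ that $\tau$ falsifies. If $\tau\not\models C$, the restriction of $\mathcal A$ by $\tau$ is unsatisfiable and has a refutation that resolves only on $\vec q$. Restoring the deleted literals and weakening, we derive $D_\tau$ from $\mathcal A$ with a label $\equiv\bot$. If $\tau\models C$, we likewise derive $D_\tau$ from $\mathcal B$ with a label $\equiv\top$. Now resolve the clauses $D_\tau$ along the complete binary tree over $\vec p$. Under any assignment $\tau$, the final label has the same value as the label of $D_\tau$, which is the value of $C$.
\end{proof}

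\section{Conclusion}

Maehara's algorithm reaches every first-order interpolant once atomic cuts are allowed. The cost is, up to a constant factor, that of proving the implication and verifying the interpolant. Under Craig's treatment of equality and function symbols, no cuts are needed. In the propositional cut-free calculus, the only restrictions are the polarities of the atoms and the presence of branching on each side. In the modal and intuitionistic calculi considered here, atomic cuts are too weak, but boxed atoms and the single formula $\top\lor\bot$, respectively, close the gap.

Our description of the cut-free interpolants of an arbitrary first-order implication remains partial: Theorem~\ref{thm.cutfree} gives a sufficient condition, and Question~\ref{q.fo} is open. Our constructions also use weakening and contraction freely. They therefore do not settle completeness for substructural logics, or for the proofs found by a particular search strategy.

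\end{document}
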